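# Nonextensivity or Missing Earthquakes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonextensive magnitude law has been fitted to the San Andreas fault with $q\simeq1.68$ and $a\simeq4.4\times10^{10}$. A Gutenberg–Richter law seen through an imperfect network gives exactly the same curve, so the fit leaves open whether the law belongs to the fault. We prove that occurrence times decide the question within the ETAS model of triggering. The joint law of an event's magnitude and of the largest magnitude that follows it, over an arbitrarily short window, determines the magnitude distribution of all earthquakes, including those never recorded. The detection function, the Omori kernel and the background may be unknown, and recorded events may mask smaller ones. From $n$ windows we obtain a confidence region for $(q,a)$ with finite-sample coverage and diameter of order $n^{-1/2}$, and a consistent test of the nonextensive law. No data are analyzed.

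## I. Introduction

Much of seismicity is summarized by three empirical laws. The Gutenberg–Richter (GR) law describes magnitudes [1], the Omori law describes the decay of aftershocks, and Utsu's law describes the growth of their number with the size of the parent. The epidemic-type aftershock sequence (ETAS) model combines the three in one branching process [2].

Tsallis statistics [3] offers an alternative to the first law. Sotolongo-Costa and Posadas [4] derived a magnitude distribution from the sizes of fragments between fault planes, and Silva *et al.* [5] revised its energy scale. França *et al.* [6] fitted the revised law to 6188 San Andreas fault (SAF) events with $2<m<8$. They found $q=1.68$ and $a=4.4\times10^{10}$, and proposed to use the energy density $a$ to discriminate between models. Later work includes likelihood fitting [7], many regional studies [8] and further energy scalings [9]. These analyses fit the recorded magnitudes. However, the law differs from GR only by a deficit of small events, and small events are also the ones that a network misses.

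The standard treatments of incompleteness cannot settle this, because they assume GR for the missing events [10–12]. The same holds for work on undetected triggering. Sornette and Werner [13] bounded the smallest triggering magnitude. Saichev and Sornette [14] showed that a thresholded ETAS catalog is approximately another ETAS catalog, with small corrections.

In this paper we show that such corrections encode the entire distribution of the missing events (Theorem 1). We then replace the fit of Ref. [6] by a test and a confidence region that remain valid for an incomplete catalog (Theorem 2).

## II. Nonextensive description of an incomplete catalog: a model

Maximizing the Tsallis entropy of fragment areas, with energy proportional to fragment volume, leads to the distribution function $F_{q,a}$ given by [5,6]

$$
1-F_{q,a}(m)=\Big(1+\frac X{X_*}\Big)^{-\nu},\qquad X=10^{2m},\quad \nu=\frac{2-q}{q-1},\quad X_*=\nu a^{2/3},\tag{1}
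$$

for $1<q<2$. Its tail is a GR law with $b=2\nu$ [15]. Other versions [4,7,9] change the factor 2 in $X$ or the parametrization of $X_*$, which does not affect our arguments.

Magnitudes alone cannot validate Eq. (1). Take a GR law above $m_0$, with density $\nu X_0^\nu X^{-\nu-1}$ for $X>X_0=10^{2m_0}$, and detect each event with probability

$$
D(m)=\Big(\frac{X}{X+X_*}\Big)^{\nu+1}.\tag{2}
$$

The product is $\nu X_0^\nu(X+X_*)^{-\nu-1}$, which is exactly the law (1) restricted to $m>m_0$, up to normalization. With the SAF parameters and $m_0=2$, this describes a GR fault with $b=0.94$. The network would detect half of its events at $m\simeq3.5$, and about 5% of those above $m=2$.

Any smaller value of $a$ also reproduces the curve. If $X_*'<X_*$ is its scale, take $D=[(X+X_*')/(X+X_*)]^{\nu+1}$. We must therefore use the times, for which we adopt the following model.

**(i) Background.** Background events form a locally finite set of distinct times in $(0,\infty)$. Its law is arbitrary, and it is independent of the random choices below. Direct aftershocks of events before time 0 can be counted as background.

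**(ii) Triggering.** Every event independently receives a magnitude $m$ from a law $F$ with a density, and is *detectable* with probability $D(m)$. Whether detectable or not, it triggers a Poisson process of events with rate $\kappa(m)g(s)$ at lag $s>0$. Here $\kappa>0$, $\int\kappa\,dF<\infty$, and $g$ is a probability density with $\int_0^s g>0$ for all $s>0$. Utsu's law is the case $\kappa(m)=K10^{\alpha m}$ with $\alpha>0$.

**(iii) Recording.** Only detectable events are recorded. A recorded event $(t,m)$ casts a *shadow* on $(t,t+\ell(m)]$, where $\ell$ is a known upper bound on the duration of short-term incompleteness. A detectable event in the shadow of a recorded event of at least its magnitude may be dropped, by any rule that does not anticipate the future. All other detectable events are recorded.

We set

$$
p=\int D\,dF>0,\qquad \rho=\frac{DF}{p},\qquad G=\frac Fp .
$$

Thus $\rho$ is the magnitude law of detectable events, and $G\ge\rho$ counts all events per detectable one. Write $\bar\rho(y)=\rho((y,\infty))$, and let $y_+\le\infty$ be the upper end of the support of $\rho$.

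Fix a window length $S>0$. The first *probe* is the first recorded event. Given a probe at time $\tau_j$, the next one is the first recorded event after $\tau_j+S$ that lies in no shadow. We assume that there are infinitely many probes. Let $M_j$ be the magnitude of probe $j$, and let $R_j(s)$ be the largest recorded magnitude in $[\tau_j,\tau_j+s]$.

The law of $R_j$ follows from the usual recursion for the largest event of a cluster [16]. The *family* of an event consists of that event and all its descendants. Let $h_y(s)$ be the probability that a family contains a detectable event above $y$ within time $s$ of its start. Write $\kappa=K\xi$, where $K>0$ is any constant, and put

$$
V_y=K\,g*h_y,\qquad (f_1*f_2)(s)=\int_0^sf_1(s-r)f_2(r)\,dr .
$$

For a parent of magnitude $m$, the number of children whose families produce such an event by lag $s$ is Poisson with mean $\xi(m)V_y(s)$. Hence

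$$
1-h_y(s)=\int\big[1-D(m)\mathbf 1_{m>y}\big]e^{-\xi(m)V_y(s)}F(dm).
$$

With $k=pKg$ and $Y_y=h_y/p$, this becomes

$$
V_y=k*Y_y,\qquad Y_y=\Psi_G(V_y)+L_y(V_y),\tag{3}
$$

where

$$
\Psi_H(v)=\int(1-e^{-\xi v})\,dH,\qquad L_y(v)=\int_{m>y}e^{-\xi v}\,d\rho .
$$

The function $V_y$ is continuous, with $V_y(0)=0$ and $V_y\le K$. Since $h_y\ge p\bar\rho(y)$, it is positive for $s>0$ when $y<y_+$.

**Lemma 1.** *There are increasing $\sigma$-fields $\mathcal G_j$, with $\mathcal G_j$ containing the windows of all earlier probes, such that $M_j$ has law $\rho$ and is independent of $\mathcal G_j$. For $s\le S$ and $\rho$-almost every $m\le y$,*

$$
P\big(R_j(s)\le y\mid\mathcal G_j,\,M_j=m\big)=B_j(y,s)\,e^{-\xi(m)V_y(s)},\tag{4}
$$

*where $B_j>0$ is $\mathcal G_j$-measurable.*

*Proof.* Order all events in time. Let $\mathcal H_i$ contain the background, any auxiliary randomness of the recording rule, everything about the first $i-1$ events, and the time and detectability of event $i$. A detectable event outside all shadows is always recorded. So $\mathcal H_i$ decides whether event $i$ is probe $j$, and in that case its magnitude has conditional law $\rho$. Take $\mathcal G_j$ to be $\mathcal H_i$ stopped at this index.

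Suppose $M_j\le y$, and consider the first detectable event above $y$ after $\tau_j$. All shadows cast before $\tau_j$ have ended, and those cast since belong to smaller events. This event is therefore recorded. It follows that $R_j(s)\le y$ exactly when $(\tau_j,\tau_j+s]$ contains no *detectable* event above $y$.

Given $\mathcal G_j$ and $M_j$, the later events form independent families. Those started by children of the probe give the exponential factor in Eq. (4). The others are started by the remaining background events and by later children of earlier events. Their law does not involve $M_j$, and they give $B_j$. This factor is positive because only finitely many of them start in the window and $h_y<1$. ∎

Using only later events that exceed the probe, in order to avoid masking, is the idea of van der Elst and Page [11]. The exponential tilt produced by an absence of visible descendants was also used by Petrillo [17], for a different purpose.

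The kernel can be eliminated from Eq. (3). Convolution is commutative and associative, so

$$
V_{y'}*Y_y=V_y*Y_{y'}\qquad\text{for all }y,y'.\tag{5}
$$

This is the cross-relation device of blind channel identification [18]. We need its limit for large $y'$. Put

$$
\mu=\int\xi\,dG,\qquad \Phi(v)=\mu v-\Psi_G(v)=\int(e^{-\xi v}-1+\xi v)\,dG .
$$

**Lemma 2.** *As $y\uparrow y_+$, uniformly on $[0,S]$, $V_y/\bar\rho(y)\to W$ and $Y_y/\bar\rho(y)\to1+\mu W$. Here $W$ is the bounded solution of $W=k*(1+\mu W)$, and $W(s)>0$ for $s>0$.*

*Proof.* Choose $\lambda$ with $\mu\int_0^Sk(r)e^{-\lambda r}dr\le1/2$. In the norm $\sup_{s\le S}e^{-\lambda s}|f(s)|$, the map $f\mapsto\mu\,k*f$ has norm at most $1/2$. This gives $W$ as a convergent series, with $W\ge k*1$.

Write $Y_y=\bar\rho(y)+\mu V_y-E_y$. Then

$$
0\le E_y\le V_y\Big[\int\xi\min(1,\xi V_y)\,dG+\int_{m>y}\xi\,d\rho\Big].
$$

The lower bound and the contraction give $V_y=O(\bar\rho(y))$. Dominated convergence in the upper bound then gives $E_y=o(\bar\rho(y))$, uniformly in $s$. Finally,

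$$
V_y/\bar\rho-W=\mu\,k*(V_y/\bar\rho-W)-k*E_y/\bar\rho ,
$$

and the contraction proves both limits. ∎

Dividing Eq. (5) by $\bar\rho(y')$ and letting $y'\uparrow y_+$, we obtain our basic identity,

$$
W*\Phi(V_y)=W*L_y(V_y)-1*V_y .\tag{6}
$$

The right side involves only the recorded magnitude law and the response in Eq. (4). The left side is linear in the distribution $G$ of all earthquakes. We have not assumed a finite variance of $\kappa$, a finite mean delay or stationarity.

## III. Testing the model with an incomplete catalog

We use two classical facts. The first is uniqueness of the Laplace transform. The second is a consequence of Titchmarsh's convolution theorem [19]: if $f_1,f_2$ are integrable on $(0,S)$, $f_1>0$ and $f_1*f_2=0$ there, then $f_2=0$ almost everywhere.

Let $x(m)=p\kappa(m)\int_0^Sg$ be the mean number of detectable direct aftershocks within a window.

**Theorem 1.** *Suppose that $\kappa$ is not $\rho$-almost everywhere constant. For any $S>0$, the joint law of $M_1$ and $(R_1(s))_{s\le S}$ determines:*

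1. *the law $\rho$;*
2. *the product $p\kappa(m)g(s)$, for $\rho$-almost every $m$ and almost every $s\le S$;*
3. *the image of $G$ under $x$.*

*It determines $F$, and $D$ up to an $F$-null set, among all models that obey Utsu's law. It does so also among all models with $\kappa$ strictly increasing and $D>0$.*

*Proof.* Consider a second model with the same joint law, and mark its quantities by a tilde. By Lemma 1, $\tilde\rho=\rho$. Choose $y_0<y_+$ such that $\xi$ is not $\rho$-almost everywhere constant on $m\le y_0$.

Average Eq. (4) over $\mathcal G_1$ and take logarithms. For $y_0\le y<y_+$ and $0<s\le S$,

$$
\xi(m)V_y(s)-\tilde\xi(m)\tilde V_y(s)\quad\text{is constant for }\rho\text{-almost every }m\le y.\tag{7}
$$

Taking $(y,s)=(y_0,S)$ shows that $\tilde\xi=\gamma\xi+c$ on $m\le y_0$, with $\gamma>0$. The constant $\tilde K$ is at our disposal, so we may take $\gamma=1$. Equation (7) then gives $\tilde V_y=V_y$ for all these $y$ and $s$. Using it again as $y\uparrow y_+$ gives $\tilde\xi=\xi+c$, $\rho$-almost everywhere.

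By Lemma 2, $\tilde W=W$. Also $\tilde L_y(v)=e^{-cv}L_y(v)$. Subtract the two versions of Eq. (6) and apply Titchmarsh's theorem. Since $V_y$ is continuous and starts at zero,

$$
\Phi(v)-\tilde\Phi(v)=(1-e^{-cv})L_y(v),\qquad 0\le v\le V_y(S).\tag{8}
$$

Choose $y_1\in(y_0,y_+)$ with $\rho((y_0,y_1])>0$, so that $L_{y_0}>L_{y_1}$. The left side of Eq. (8) does not depend on $y$. Comparing $y_0$ with $y_1$ for small $v>0$ therefore forces $c=0$.

Thus $\Phi=\tilde\Phi$ on an interval, and two differentiations give

$$
\int\xi^2e^{-\xi v}dG=\int\tilde\xi^{\,2}e^{-\tilde\xi v}d\tilde G
$$

there. By analyticity and Laplace uniqueness, the image of $G$ under $\xi$ equals the image of $\tilde G$ under $\tilde\xi$. In particular $\tilde\mu=\mu$. Then $(k-\tilde k)*(1+\mu W)=0$, so $\tilde k=k$ almost everywhere on $(0,S)$. Since $p\kappa g=\xi k$ and $x=\xi\int_0^Sk$, items 2 and 3 follow.

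Under Utsu's law, $x$ and $\tilde x$ are exponentials that agree at two points, and hence everywhere. If instead $D,\tilde D>0$, then $G$ and $\tilde G$ have the same null sets as $\rho$, so $x=\tilde x$ almost everywhere for both. In either case $x$ is injective, and item 3 gives $\tilde G=G$. Finally $p=1/G(\mathbb R)$, $F=pG$ and $D=d\rho/dG$. ∎

Under Utsu's law, $D$ may vanish below a threshold and $F$ is still determined there. Letting $S\to\infty$ also determines $\kappa$ and $g$ separately. The law of the catalog thus fixes the smallest triggering magnitude and the true branching ratio, the quantities studied in Ref. [13], with no GR assumption.

The condition on $\kappa$ cannot be dropped. If $\kappa$ is constant, the magnitudes of undetectable events need have no effect on the catalog.

We now turn to a single finite catalog, with $\xi=10^{\alpha m}$. Let $\mathcal M$ be the class of models $(F,D,\kappa,g)$ with $F=F_{q,a}$ and

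$$
(q,a)\in\Theta,\quad \alpha\in[\alpha_-,\alpha_+],\quad K\le K_+,\quad p\ge p_->0,\quad 0<\bar\rho(y_0)<1 .
$$

Here $y_0$ is a fixed magnitude, $\Theta$ is a compact rectangle in $(1,2)\times(0,\infty)$, and $0<\alpha_-<\alpha_+<\min_\Theta b$. The functions $D$ and $g$ are otherwise free.

For $u<y_0<y$, a model predicts the tilted distribution function

$$
T(y,s,u)=\frac{\int_{m\le u}e^{-\xi V_y(s)}d\rho}{\int_{m\le y_0}e^{-\xi V_y(s)}d\rho},
$$

which involves neither the background nor the recording rule. From the data we form

$$
Z_j(y,s)=\mathbf 1\{M_j\le y_0,\ R_j(s)\le y\}.
$$

Fix probability measures with positive densities on $y>y_0$ and on $u<y_0$, and the uniform one on $0<s<S$. Below, $\|\cdot\|$ is the $L^2$ norm for the product of these measures over the variables present.

For $0<\delta<1$, put $\epsilon_n=\sqrt{2\ln(4/\delta)/n}$. Let $\hat\rho_n$ be the empirical law of $M_1,\dots,M_n$. The region $\mathcal R_n$ consists of the models in $\mathcal M$ for which

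$$
\sup_u\big|(\hat\rho_n-\rho)((-\infty,u])\big|\le\frac{\epsilon_n}2,\qquad
\Big\|\frac1n\sum_{j=1}^nZ_j\big[\mathbf 1_{M_j\le u}-T\big]\Big\|\le\epsilon_n .\tag{9}
$$

Finally, let $w_n$ be the observed fraction of the first $n$ probes with $R_j(S)\le y_0$. A superscript 0 denotes the true model.

**Theorem 2.** *Let the true model obey Utsu's law with $\alpha^0\in[\alpha_-,\alpha_+]$, $K^0\le K_+$ and $0<\bar\rho^0(y_0)<1$. There is a constant $C$, independent of $n$, $\delta$, the background and the recording rule, such that the following hold with probability at least $1-\delta$.*

*(a) If the true model is in $\mathcal M$, then it is in $\mathcal R_n$, and every member of $\mathcal R_n$ satisfies*

$$
|q-q^0|+|a-a^0|+|p-p^0|\le C\epsilon_n/w_n .
$$

*(b) If $F^0\ne F_{q,a}$ for all $(q,a)\in\Theta$, then $\mathcal R_n$ is empty whenever $\epsilon_n/w_n<1/C$.*

The proof uses an elementary fact. Let $f$ be a $C^1$ map from a compact convex set $\mathcal K\subset\mathbb R^d$ to a Hilbert space, and let $\mathcal K_0\subset\mathcal K$ be compact. Suppose that, for each $z_0\in\mathcal K_0$, the derivative $f'(z_0)$ is injective and $f(z)\ne f(z_0)$ for $z\ne z_0$. Then

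$$
|z-z_0|\le C\|f(z)-f(z_0)\|\qquad(z\in\mathcal K,\ z_0\in\mathcal K_0).\tag{10}
$$

Otherwise there would be a convergent sequence of pairs along which $\|f(z)-f(z_0)\|/|z-z_0|\to0$. The two limit points would coincide, and the normalized differences would accumulate at a unit null vector of $f'$.

*Proof of Theorem 2. Step 1: coverage.* By Lemma 1, the $M_j$ are independent with law $\rho^0$. The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [20] bounds the probability of a uniform deviation above $r$ by $2e^{-2nr^2}$.

By Eq. (4), the functions $Z_j[\mathbf 1_{M_j\le u}-T^0]$ have conditional mean zero given $\mathcal G_j$. They are $\mathcal G_{j+1}$-measurable and have norm at most 1. For such Hilbert-valued martingale differences, Pinelis' inequality [21] bounds the probability that their average has norm above $r$ by $2e^{-nr^2/2}$.

Each condition in Eq. (9) therefore fails for the true model with probability at most $\delta/2$. Assume from now on that both hold, and put $\eta=\epsilon_n/w_n$. Take any member of $\mathcal R_n$. Since $n^{-1}\sum_jZ_j\ge w_n$, subtraction gives

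$$
\sup_u|(\rho-\rho^0)((-\infty,u])|\le\eta,\qquad \|T-T^0\|\le2\eta .\tag{11}
$$

*Step 2: the response.* Define the function of $u$

$$
t(\alpha,v)=\frac{\int_{m\le u}\exp(-v10^{\alpha m})\,d\rho^0}{\int_{m\le y_0}\exp(-v10^{\alpha m})\,d\rho^0}.
$$

On $m\le y_0$ the integrand is monotone, at most 1, and bounded away from zero uniformly on $[\alpha_-,\alpha_+]\times[0,K_+]$. Integration by parts shows that replacing $\rho$ by $\rho^0$ changes $T$ by at most $C\eta$. Hence

$$
\|t(\alpha,V)-t(\alpha^0,V^0)\|\le C\eta .\tag{12}
$$

The map $t$ is $C^1$, because $|m|10^{\alpha m}$ is bounded on $m\le y_0$. We check the hypotheses of Eq. (10) at a point $(\alpha^0,v^0)$ with $v^0>0$, recalling that $\rho^0$ has no atoms.

- If $t(\alpha,v)=t(\alpha^0,v^0)$, then $v10^{\alpha m}-v^010^{\alpha^0m}$ is constant for $\rho^0$-almost every $m\le y_0$. This forces $(\alpha,v)=(\alpha^0,v^0)$.
- The derivative in a direction $(\dot\alpha,\dot v)$ is minus the covariance, under the tilted law, of $\mathbf 1_{m\le u}$ and $(\dot v+\dot\alpha\,v^0m\ln10)10^{\alpha^0m}$. It vanishes for all $u$ only if the latter function is constant, that is, only if $\dot\alpha=\dot v=0$.

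For some $v_*>0$, the set of $(y,s)$ where $V^0_y(s)\ge v_*$ has positive measure. Apply Eq. (10) with $\mathcal K_0=\{\alpha^0\}\times[v_*,K_+]$ and integrate over that set. This gives $|\alpha-\alpha^0|\le C\eta$, so Eq. (12) also holds with $\alpha^0$ in place of $\alpha$.

The map $v\mapsto t(\alpha^0,v)$ passes the same two checks on all of $[0,K_+]$, including $v=0$. A second use of Eq. (10) gives $\|V-V^0\|\le C\eta$.

*Step 3: removing the kernel.* Put $H=G-G^0$, and define $\Psi_H$ with $\xi^0$. The functions $\Psi_G(v)$ and $L_y(v)$ of the candidate model are Lipschitz in $v$, with constant $\int\xi\,dG$. They are Lipschitz in $\alpha$, with constant $\ln10\int|m|\,dG$. Both constants are bounded over $\mathcal M$ and over $\alpha\in[\alpha_-,\alpha_+]$, because $\alpha_+<b$.

We may therefore replace $V$ and $\alpha$ by their true values in Eq. (3). By Eq. (11), we may then replace $\rho$ by $\rho^0$ in $L_y$. The result is

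$$
\big\|Y_y-Y^0_y-\Psi_H(V^0_y)\big\|\le C\eta .
$$

All these functions are uniformly bounded. Subtracting the true version of Eq. (5) from the candidate's version gives

$$
\|\mathcal AH\|\le C\eta,\qquad \mathcal AH:=V^0_{y'}*\Psi_H(V^0_y)-V^0_y*\Psi_H(V^0_{y'}).\tag{13}
$$

*Step 4: inversion.* The operator $\mathcal A$ is linear and bounded in the total variation norm. We claim that it is injective on finite signed measures with $\int\xi^0d|H|<\infty$.

Suppose $\mathcal AH=0$. Choose $y<y^0_+$ and a sequence $y'\uparrow y^0_+$ for which it vanishes identically in $s$. Divide by $\bar\rho^0(y')$ and use Lemma 2 to get

$$
W^0*\big[\Psi_H(V^0_y)-\Psi_H'(0)V^0_y\big]=0 .
$$

By Titchmarsh's theorem, $\Psi_H$ is linear on an interval. Its second derivative vanishes there, and Laplace uniqueness gives $H=0$.

Now consider $f(q,a,p)=\mathcal A(F_{q,a}/p)$ on $\Theta\times[p_-,1]$. In case (b), $f$ never equals $\mathcal AG^0$. By compactness $\|f-\mathcal AG^0\|$ has a positive minimum. Equation (13) then shows that $\mathcal R_n$ can be nonempty only if $\eta\ge1/C$.

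In case (a), the map $(q,a,p)\mapsto F_{q,a}/p$ is injective and $C^1$ in total variation. Its derivatives have densities bounded by $C(1+|m|)$ times that of $F_{q,a}$, so they have finite $\xi^0$-moments.

The change of variables $(q,a)\mapsto(\nu,X_*)$ is a diffeomorphism. The logarithmic derivatives of $p^{-1}(1+X/X_*)^{-\nu}$ in $p$, $\nu$ and $X_*$ are nonzero multiples of $1$, $\ln(1+X/X_*)$ and $X/(X+X_*)$, which are linearly independent. Since $\mathcal A$ is injective, so are $f$ and $f'$. Equations (10) and (13) prove (a). ∎

The factor $w_n$ is observed, and normally does not affect the rate. Consider recorded events below $y_0$ that lie in no shadow and have no recorded neighbor within time $S$. Each is necessarily a probe counted by $w_n$. If there are at least $ct$ of them up to time $t$, for all large $t$, then $\liminf w_n\ge cS$, because $\tau_n\ge(n-1)S$. The diameter in (a) is then $O(n^{-1/2})$, the usual order for a complete sample.

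Rejecting $\mathcal M$ when $\mathcal R_n$ is empty is a test of level $\delta$. It is consistent in case (b) whenever $w_n$ stays above some $w>0$. To see this, fix $\epsilon<w/C$. The true model satisfies Eq. (9) with radius $\epsilon$ except with probability $4e^{-n\epsilon^2/2}$. Once $\epsilon_n\le\epsilon$, Steps 2–4 apply with that radius and show that $\mathcal R_n$ is empty. In particular, the test rejects the GR imitation (2), although no test based on magnitudes alone can detect it.

The roles can also be reversed. Coverage and part (b) used only compactness of the family, continuity in total variation, and the two moment bounds in Step 3. They therefore hold for GR laws with $(b,m_0)$ in a compact rectangle and $b>\alpha_+$. If a fault does obey Eq. (1), then all these GR laws are eventually rejected together, whatever detection function is proposed for them.

Table I compares these results with earlier analyses. We know of no previous result that identifies the magnitude law of the missing events without assuming its form.

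**Table I.** Assumptions and conclusions.

| Ref. | Magnitude law | Missing events | Conclusion |
|---|---|---|---|
| [5–7] | Nonextensive | Not modeled | Fitted $(q,a)$ |
| [10,12] | GR | Parametric detection | Fitted $b$ and detection |
| [11] | GR | Transient masking | Robust $b$ and rates |
| [13,14] | GR | Sharp threshold | Bounds on $m_0$; approximate renormalization |
| Theorem 1 | Any density | Any $D$, with masking | $F$ and $D$ identified |
| Theorem 2 | Tested | Any $D$ with $p\ge p_-$, with masking | Finite-sample region; consistent test |

## IV. Conclusion

The SAF fit of Ref. [6] is equally compatible with a GR fault and an imperfect network. We have shown that the two explanations differ in how the chance of a larger subsequent event depends on the present magnitude. Under ETAS triggering with Utsu's law, this dependence determines the true magnitude distribution. It makes the nonextensive law testable on an incomplete catalog, and it determines $q$, $a$ and the detectable fraction at the rate $n^{-1/2}$.

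These results have limits. We have analyzed no catalog, so we do not decide the question for the SAF. The missing events enter Eq. (6) only at second order in $V_y$, and our constant $C$ is not explicit. We therefore do not claim that 6188 events suffice. Recovering an unrestricted $F$ requires a Laplace inversion, for which we give no rate, and we have not addressed the efficient computation of $\mathcal R_n$.

The model also assumes independent and accurately measured magnitudes, a delay kernel that does not depend on magnitude, and a detection function that is constant in time apart from shadows. A catalog spanning 1964–2006 would have to be divided into periods of stable network operation. Any rejection would concern the nonextensive law jointly with these assumptions.

## References

[1] B. Gutenberg and C. F. Richter, Bull. Seismol. Soc. Am. **34**, 185 (1944).

[2] Y. Ogata, J. Am. Stat. Assoc. **83**, 9 (1988); A. G. Hawkes and D. Oakes, J. Appl. Probab. **11**, 493 (1974).

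[3] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[4] O. Sotolongo-Costa and A. Posadas, Phys. Rev. Lett. **92**, 048501 (2004).

[5] R. Silva, G. S. França, C. S. Vilar and J. S. Alcaniz, Phys. Rev. E **73**, 026102 (2006).

[6] G. S. França, C. S. Vilar, R. Silva and J. S. Alcaniz, *Nonextensivity in Geological Faults?*, arXiv preprint (2006); C. S. Vilar *et al.*, Physica A **377**, 285 (2007).

[7] L. Telesca, Bull. Seismol. Soc. Am. **102**, 886 (2012).

[8] L. D. G. Sigalotti, A. Ramírez-Rojas and C. A. Vargas, Entropy **25**, 408 (2023).

[9] O. Sotolongo-Costa, A. V. Mora-Rodríguez and M. E. Mora-Ramos, arXiv:2603.14759.

[10] Y. Ogata and K. Katsura, Geophys. J. Int. **113**, 727 (1993).

[11] N. J. van der Elst, J. Geophys. Res. Solid Earth **126** (2021); N. J. van der Elst and M. T. Page, *ibid.* **128** (2023).

[12] L. Mizrahi, S. Nandan and S. Wiemer, arXiv:2105.00888.

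[13] D. Sornette and M. J. Werner, arXiv:physics/0411114 and arXiv:physics/0501049.

[14] A. Saichev and D. Sornette, arXiv:physics/0507024.

[15] N. V. Sarlis, E. S. Skordas and P. A. Varotsos, Phys. Rev. E **82**, 021110 (2010).

[16] A. Saichev and D. Sornette, Phys. Rev. E **71**, 056127 (2005); J. Zhuang and Y. Ogata, *ibid.* **73**, 046134 (2006).

[17] G. Petrillo, arXiv:2612.26908, Sec. 6.4.

[18] G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43**, 2982 (1995).

[19] E. C. Titchmarsh, Proc. London Math. Soc. **25**, 283 (1926).

[20] P. Massart, Ann. Probab. **18**, 1269 (1990).

[21] I. Pinelis, Ann. Probab. **22**, 1679 (1994), Theorem 3.5.
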